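\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calX}{\mathcal{X}}

\title{A characterization of digraphs with Hamiltonian random lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chebolu and Frieze proved that a random lift of a sufficiently large complete digraph is Hamiltonian with high probability, and Frieze posed the same problem for the complete digraph on three vertices. We determine exactly which digraphs have random lifts that are Hamiltonian with high probability. A connected $d$-regular digraph has this property if and only if $d\geq 3$. In particular, with high probability a random lift of the complete digraph on $h$ vertices is Hamiltonian for every $h\geq 4$, and is not Hamiltonian for $h=3$. We also show that Hamiltonicity of random lifts of digraphs obeys no zero--one law.
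\end{abstract}

\section{Introduction}\label{sec:intro}

By a classical theorem of Robinson and Wormald~\cite{RW}, a random $d$-regular graph is Hamiltonian with high probability for every fixed $d\geq 3$. Cooper, Frieze and Molloy~\cite{CFM} proved the same for random $d$-regular digraphs. One may ask what happens when the random digraph is required to cover a given one. The standard model for this question is the random lift of Amit and Linial~\cite{AL}. Let $D$ be a fixed finite digraph on a vertex set $V$, with loops and parallel arcs allowed. Its \emph{random $n$-lift} $D_n$ has vertex set $V\times[n]$. For each arc $e$ from $u$ to $v$, we choose an independent uniform permutation $\pi_e$ of $[n]$ and put an arc from $(u,i)$ to $(v,\pi_e(i))$ for every $i$. All cycles and walks in digraphs are directed, and \emph{w.h.p.} means with probability tending to $1$ as $n\to\infty$.

Spanning structures in random lifts were first studied for undirected graphs. Linial and Rozenman~\cite{LR} determined which graphs have random lifts with perfect matchings. Linial asked whether Hamiltonicity obeys a zero--one law for every base graph, and whether random lifts of connected regular graphs of degree at least $3$ are Hamiltonian; see~\cite[Problems 1 and 2]{LWW}. Burgin, Chebolu, Cooper and Frieze~\cite{BCCF} proved Hamiltonicity for lifts of large complete and complete bipartite graphs. {\L}uczak, Witkowski and Witkowski~\cite{LWW} proved it for base graphs of minimum degree at least $5$ that contain two edge-disjoint Hamilton cycles with non-bipartite union.

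For digraphs, where P\'osa rotations are not available, less is known. Frieze~\cite{Frieze-perm} showed that the union of three random permutations is Hamiltonian w.h.p., which is the case of one vertex with three loops. Let $\vec K_h$ be the complete digraph on $h$ vertices, with an arc from $u$ to $v$ for all $u\neq v$. Chebolu and Frieze~\cite{ChF} proved that a random lift of $\vec K_h$ is Hamiltonian w.h.p.\ when $h$ is sufficiently large. In his survey, Frieze~\cite[Section 6.5, Problem 60]{Frieze-survey} asks for a proof that this already holds for $\vec K_3$.

We solve this problem, and we decide for every base digraph whether its random lifts are Hamiltonian w.h.p. We begin with the regular case. A digraph is \emph{$d$-regular} if all its in- and out-degrees equal $d$, and \emph{connected} if its underlying graph is connected.

\begin{theorem}\label{thm:regular}
Let $d\geq 1$ and let $D$ be a connected $d$-regular digraph. Then $D_n$ is Hamiltonian w.h.p.\ if and only if $d\geq 3$.
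\end{theorem}

For complete digraphs we obtain the following. The answer to Frieze's problem is negative, and the statement he asked for holds from the next order on.

\begin{corollary}\label{cor:complete}
A random lift of $\vec K_h$ is Hamiltonian w.h.p.\ for every $h\geq 4$. A random lift of $\vec K_3$ is w.h.p.\ not Hamiltonian.
\end{corollary}

The general result needs some terminology. A \emph{cycle factor} is a $1$-regular spanning subdigraph, and an arc is \emph{admissible} if it lies in a cycle factor. Let $B(D)$ be the bipartite graph with vertices $v^+,v^-$ for $v\in V$ and an edge $u^+v^-$ for each arc from $u$ to $v$. Its perfect matchings are the cycle factors of $D$. The admissible arcs form a subgraph of $B(D)$, and we call the edge sets of its components the \emph{classes} of $D$. A class is \emph{flexible} if three of its arcs have the same tail or the same head, and \emph{rigid} otherwise.

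\begin{theorem}\label{thm:main}
Let $D$ be a digraph. Then $D_n$ is Hamiltonian w.h.p.\ if and only if both of the following hold.
\begin{enumerate}[(a)]
\item $D$ has a cycle factor, and the admissible arcs form a connected spanning subdigraph of $D$.
\item $D$ has a cycle factor in which every cycle contains an arc from a flexible class.
\end{enumerate}
\end{theorem}

We remark that neither regularity nor minimum degree $3$ is needed. For example, adding one loop to $\vec K_3$ gives a digraph with a single class, which is flexible, so its random lifts are Hamiltonian w.h.p. If (a) fails, then no lift of $D$ is Hamiltonian. If only (b) fails, the probability of Hamiltonicity need not tend to $0$. Thus the directed version of Linial's zero--one law is false.

\begin{theorem}\label{thm:zero-one}
There is a digraph $D$ on four vertices such that
\[
0<\liminf_{n\to\infty}\PP(D_n\text{ is Hamiltonian})\leq\limsup_{n\to\infty}\PP(D_n\text{ is Hamiltonian})<1 .
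\]
\end{theorem}

\section{Permutations and cycle factors}\label{sec:prelim}

Logarithms are natural, $(a)_k=a(a-1)\cdots(a-k+1)$, and $\sigma\rho$ denotes the map $x\mapsto\sigma(\rho(x))$. A permutation is \emph{cyclic} if it has exactly one cycle. We identify a permutation of a subset with its extension by the identity. The \emph{fibre} of $v$ is $\{v\}\times[n]$, and its elements have \emph{type} $v$. We use the following standard facts; see, for example,~\cite{ABT}.

\begin{lemma}\label{lem:perm}
Let $\pi$ be a uniform permutation of $[n]$ and let $c(\pi)$ be its number of cycles.
\begin{enumerate}[(i)]
\item For fixed $z>1$ we have $\EE z^{c(\pi)}=O(n^{z-1})$. In particular, $c(\pi)=O(\log n)$ w.h.p.
\item W.h.p.\ $\pi$ has a cycle of length at most $\log n$.
\item For $n/2<\ell\leq n$, the probability that $\pi$ has a cycle of length $\ell$ is $1/\ell$.
\item Each moment of the number of fixed points of $\pi$ is bounded independently of $n$.
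\item A given set of size $\ell$ contains no cycle of $\pi$ with probability $1-\ell/n$.
\end{enumerate}
\end{lemma}

Let $\sigma$ be a permutation of a finite set $\Omega$ and let $P\subseteq\Omega$. For $y\in P$, let $j\geq 1$ be minimal with $\sigma^j(y)\in P$. We call $\sigma(y),\dots,\sigma^j(y)$ the \emph{segment after $y$}, and we define the \emph{induced permutation} of $P$ by $\sigma_P(y)=\sigma^j(y)$. Let $\rho$ be a permutation of $P$. The cycles of $\sigma$ that miss $P$ are cycles of $\sigma\rho$. The other cycles of $\sigma\rho$ are made of segments, where the segment ending at $x$ is followed by the segment after $\rho(x)$. Hence
\begin{equation}\label{eq:induced}
(\sigma\rho)_P=\sigma_P\,\rho .
\end{equation}
In particular, if $\sigma_P\rho$ is cyclic, then multiplying by $\rho$ merges all cycles of $\sigma$ that meet $P$ into one.

A \emph{switch} of a digraph is a permutation $\rho$ of its vertices such that there is an arc from $x$ to $\rho(x)$ whenever $\rho(x)\neq x$. Let $F$ be a cycle factor of $D$, and let $f(v)$ be the successor of $v$ in $F$. The digraph $Q_F$ has vertex set $V$, and for each arc $e\notin F$ from $u$ to $v$ it has an arc $e'$ from $u$ to $f^{-1}(v)$. The next lemma is the usual description of the elementary components of a bipartite graph; see~\cite{LP}.

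\begin{lemma}\label{lem:classes}
An arc $e\notin F$ is admissible if and only if $e'$ lies in a strong component of $Q_F$. For each strong component $K$, the admissible arcs with tail in $K$ form a class, and every class arises in this way. This class is flexible if $K$ has more arcs than vertices. Otherwise $K$ is a single vertex without arcs or a cycle, and the class is accordingly a single edge or an even cycle of $B(D)$.
\end{lemma}

\begin{proof}
The map $F_1\mapsto\{e':e\in F_1\setminus F\}$ is a bijection from the cycle factors of $D$ to the unions of vertex-disjoint cycles of $Q_F$. This proves the first statement. Contracting the edges of $F$ in $B(D)$ turns each remaining edge $e$ into $e'$, which gives the second. For $u\in V(K)$, the number of admissible arcs with tail $u$ is one more than the out-degree of $u$ in $K$. The number with head $f(u)$ is one more than the in-degree of $u$ in $K$. The remaining statements follow, since $K$ is strongly connected.
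\end{proof}

We call a strong component of $Q_F$ flexible or rigid according to its class. The construction of $Q_F$ is compatible with lifting.

\begin{lemma}\label{lem:coupling}
Let $\sigma_0$ be the permutation of $V\times[n]$ formed by the arcs of $D_n$ over $F$. There is a random $n$-lift $\Gamma$ of $Q_F$, independent of $\sigma_0$, such that $\sigma_0\rho$ is a cycle factor of $D_n$ for every switch $\rho$ of $\Gamma$.
\end{lemma}

\begin{proof}
For $e\notin F$, let $g$ be the arc of $F$ with the same head, and assign $\pi_g^{-1}\pi_e$ to $e'$. Given the permutations on $F$, these are independent and uniform. If $\Gamma$ has an arc from $x$ to $y$, then $D_n$ has an arc from $x$ to $\sigma_0(y)$.
\end{proof}

For the negative results, we generate $D_n$ in two steps. Take independent uniform permutations $\eta_e$ for the arcs and $\tau_v$ for the vertices, and put $\pi_e=\tau_v\eta_e$, where $v$ is the head of $e$. The $\pi_e$ are again independent and uniform. Let $B_n$ be the lift of $B(D)$ with an edge from $(u^+,i)$ to $(v^-,\eta_e(i))$ for each arc $e$ from $u$ to $v$ and each $i$. Then $D_n$ arises from $B_n$ by identifying $(v^-,i)$ with $(v^+,\tau_v(i))$. So the cycle factors of $D_n$ are the perfect matchings of $B_n$, and $B_n$ does not depend on $\tau$.

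A perfect matching of $B_n$ projects to an $n$-regular bipartite multigraph, which splits into perfect matchings by K\H{o}nig's theorem. Therefore
\begin{equation}\label{eq:admissible}
\text{every cycle factor of $D_n$ uses only lifts of admissible arcs.}
\end{equation}
If a class is a cycle of $B(D)$, then its lift is a union of disjoint cycles. These correspond to the cycles of a uniform permutation, and a cycle of length $\ell$ in the permutation gives one with $\ell$ edges over each arc of the class. This already yields the second half of Corollary~\ref{cor:complete}.

\begin{proposition}\label{prop:K3}
If $B(D)$ is a cycle, then $D_n$ is Hamiltonian with probability $O(n^{\sqrt2-3/2})=o(1)$.
\end{proposition}

\begin{proof}
The graph $B_n$ has $2^{c}$ perfect matchings, where $c$ is the number of cycles of a uniform permutation. Fix $B_n$, one of its perfect matchings, a vertex $v$, and all $\tau_w$ with $w\neq v$. The resulting cycle factor induces on the fibre of $v$ the product of $\tau_v$ with a fixed permutation. This product is cyclic with probability $1/n$. Hence, by Lemma~\ref{lem:perm}(i),
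\[
\PP(D_n\text{ is Hamiltonian})\leq\EE\min\{1,2^c/n\}\leq\EE(2^c/n)^{1/2}=O(n^{\sqrt2-3/2}).\qedhere
\]
\end{proof}

\section{Merging the cycles of an arbitrary permutation}\label{sec:merge}

The positive part of Theorem~\ref{thm:main} rests on the following result. It makes no assumption on the permutation $\sigma$ beyond its number of cycles.

\begin{theorem}\label{thm:merge}
Let $Q$ be a strongly connected digraph with more arcs than vertices, and let $\sigma$ be a fixed permutation of $V(Q)\times[n]$ with at most $\log^2n$ cycles. Then, with probability $1-o(1)$ uniformly in $\sigma$, the lift $Q_n$ has a switch $\rho$ such that $\sigma\rho$ is cyclic.
\end{theorem}

The proof has two stages. We first remove the short cycles of $\sigma$ by growing trees from them, and then join the long cycles by a second moment argument. This outline comes from the work of Frieze~\cite{Frieze-alg}, Cooper and Frieze~\cite{CoF}, and Cooper, Frieze and Molloy~\cite{CFM} on random digraphs.

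The difficulty in a lift lies in the second stage. The types along a switch must follow a walk in $Q$, while $\sigma$ may distribute the types over its cycles very unevenly. We therefore have no formula for the number of potential switches that make $\sigma$ cyclic. Instead, we show that many potential switches can be repaired by $O(\sqrt{\log n})$ transpositions, in the way that closed trails are spliced into an Euler tour. This shows that a proportion $n^{-o(1)}$ of them succeed, which is enough for the second moment.

Throughout this section, $q=|V(Q)|$, $E=E(Q)$ and $\Omega=V(Q)\times[n]$. Implicit constants depend only on $Q$, and $n$ is large. We put
\[
L=\log^7n,\qquad t=\lceil\log^{10}n\rceil,\qquad k=\lceil\sqrt{\log n}\,\rceil,\qquad \Lambda=\exp\bigl(\log^{2/3}n\bigr).
\]
Since $Q$ is strongly connected and is not a cycle, any $q$ consecutive vertices of a walk include one of out-degree at least $2$, and one of in-degree at least $2$.

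\subsection{Removing short cycles}

\begin{lemma}\label{lem:short}
One can expose arcs of $Q_n$, one at a time, so that w.h.p.\ the following holds. The exposed arcs have at most $n^{2/3}$ endpoints, and they contain a switch $\rho_1$ such that every cycle of $\sigma\rho_1$ has length at least $n/L$.
\end{lemma}

\begin{proof}
Call a cycle of $\sigma$ \emph{short} if its length is less than $n/L$. Choose one vertex from each short cycle, and call these vertices $x_1,\dots,x_s$, so that $s\leq\log^2n$. Fix an arc $e_0$ of $Q$, from $u_0$ to $v_0$.

The number of walks of length $r$ from a given vertex of $Q$ at least doubles when $r$ increases by $q$. It grows by a factor of at most $|E|$ when $r$ increases by $1$. So for each $i$ there is $r=O(\log n)$ such that the number of walks of length $r$ from the type of $x_i$ lies between $n^{3/5}$ and $|E|n^{3/5}$. Extend each of them by a shortest walk to $u_0$, and call the results the \emph{forward leaves} for $i$. None of them is an initial part of another. Symmetrically, we obtain between $n^{3/5}$ and $|E|n^{3/5}$ \emph{backward leaves}. These are walks of length $O(\log n)$ from $v_0$ to the type of $x_i$, none of which is a terminal part of another.

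Let $R_i$ be the rooted tree whose nodes are the initial parts of the forward leaves and the terminal parts of the backward leaves. The two trivial walks are identified and form the root, and two walks are adjacent if one extends the other by an arc. Map $R_i$ into $Q_n$ by lifting the forward walks so that they start at $x_i$, and the backward walks so that they end at $x_i$. Expose all arcs in these images. The trees have $N=O(n^{3/5}\log^3n)$ nodes in total.

We claim that two given distinct nodes have the same image with probability $O(\log^2n/n)$. To see this, expose only their two paths from the roots, one arc at a time. Distinct tree edges at a node differ in the arc of $Q$ that they represent or in their direction. So, as long as all images found are distinct, each step follows an unexposed arc and reaches a uniform vertex among $n-O(\log n)$ candidates. There are $O(\log n)$ steps and $O(\log n)$ earlier vertices, which proves the claim.

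Call a leaf \emph{clean} if no non-root node on its path from the root has the same image as another node of any of the trees. A given leaf fails to be clean with probability $O(N\log^3n/n)\leq n^{-1/3}$. By Markov's inequality, w.h.p.\ every $R_i$ has at least $n^{3/5}/2$ clean forward leaves and at least $n^{3/5}/2$ clean backward leaves.

The lift of $e_0$ leaving the image of a clean forward leaf is still unexposed. So is the lift of $e_0$ entering the image of a clean backward leaf. We now expose the arcs of the first kind. For a given $i$, the probability that none of them joins a clean forward leaf of $R_i$ to a clean backward leaf of $R_i$ is at most
\[
\Bigl(1-\frac{n^{3/5}}{2n}\Bigr)^{n^{3/5}/2}\leq\exp\bigl(-n^{1/5}/4\bigr).
\]
Thus w.h.p.\ such a pair of leaves exists for every $i$, and we take the first one in a fixed ordering of the pairs of leaves. This gives vertex-disjoint cycles $Z_1,\dots,Z_s$ of $Q_n$, where $Z_i$ passes through $x_i$ and has length at least $3$ and at most $O(\log n)$. Let $\rho_1$ be the corresponding switch. The exposed arcs have $O(N)\leq n^{2/3}$ endpoints.

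Let $Y$ be the set of vertices on these cycles other than $x_1,\dots,x_s$, so $|Y|=O(\log^3n)$. The procedure commutes with every relabelling of $\Omega$ that preserves the fibres and fixes each $x_i$. Hence, given which leaves were chosen, the elements of $Y$ are placed uniformly as distinct vertices of their fibres outside $\{x_1,\dots,x_s\}$. The probability that one of them lies on a short cycle of $\sigma$ is $O(|Y|\log^2n/L)=o(1)$. The probability that two distinct $y,y'\in Y$ satisfy $y'=\sigma^j(y)$ for some $1\leq j<n/L$ is $O(|Y|^2/L)=o(1)$.

Suppose that neither event occurs, and cut $\sigma$ into segments at $Y\cup\{x_1,\dots,x_s\}$. The segment after each $y\in Y$ has length at least $n/L$. The segment after $x_i$ is the whole short cycle through $x_i$. In $\sigma\rho_1$ it is followed by the segment after $\rho_1(x_i)$, and $\rho_1(x_i)\in Y$. Finally, the cycles of $\sigma$ that were not cut are not short. So every cycle of $\sigma\rho_1$ has length at least $n/L$.
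\end{proof}

\subsection{Counting good patterns}

In this subsection, $\sigma_1$ is any permutation of $\Omega$ whose cycles all have length at least $n/L$. Also, $\Omega'\subseteq\Omega$ is any set with exactly $n'=n-\lceil n^{2/3}\rceil$ vertices in each fibre.

Every arc of $Q$ lies on a cycle. So we may fix positive integers $c_e$, for $e\in E$, such that at each vertex the entering arcs and the leaving arcs have the same total. Put $t_e=c_et$, let $t_v$ be the sum of $t_e$ over the arcs leaving $v$, and let $T=\sum_et_e=O(t)$.

\begin{definition}
A \emph{pattern} is a triple $(P,\lambda,\rho)$ with the following properties.
\begin{itemize}
\item $P\subseteq\Omega'$ has $t_v$ vertices of each type $v$.
\item $\lambda$ assigns to each $x\in P$ an arc of $Q$ leaving the type of $x$, and each arc $e$ is assigned exactly $t_e$ times.
\item $\rho$ is a permutation of $P$ such that the type of $\rho(x)$ is the head of $\lambda(x)$ for all $x\in P$.
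\end{itemize}
The pattern is \emph{good} if $\sigma_1\rho$ is a cyclic permutation of $\Omega$ and every cycle of $\rho$ on $P$ has length at least $t/5$. We write $\calX$ for the set of patterns and $\calG$ for the set of good patterns.
\end{definition}

Let $H_v$ be the set of $x\in P$ such that $\lambda(x)$ has head $v$, so $|H_v|=t_v\geq t$. To sample a uniform pattern, we choose $P$ uniformly, then $\lambda$ uniformly, and then for each $v$ a uniform bijection from $H_v$ to the vertices of type $v$ in $P$. Write $\alpha=(\sigma_1)_P$, and consider the following events.
\begin{enumerate}[($\calE_1$)]
\item[($\calE_1$)] Every cycle of $\sigma_1$ meets $P$.
\item[($\calE_2$)] For each $e\in E$ there is $x\in\lambda^{-1}(e)$ such that $\alpha^{-1}(x)$ has the same type as $x$.
\item[($\calE_3$)] Each of the permutations $\rho$ and $\alpha\rho$ of $P$ has at most $k$ cycles.
\end{enumerate}

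\begin{lemma}\label{lem:typical}
A uniform pattern satisfies $\calE_1$, $\calE_2$ and $\calE_3$ with probability at least $t^{-O(1)}$.
\end{lemma}

\begin{proof}
There are at most $qL$ cycles in $\sigma_1$, and each has at least $n/(2qL)$ vertices of $\Omega'$ in some fibre. So $\calE_1$ fails with probability at most $qL\exp(-t/(2qL))$.

For $\calE_3$, fix $P$ and $\lambda$, and reveal $\rho$ one value at a time by following the cycles of $\alpha\rho$. Suppose that we are about to reveal $\rho(x)$ with $x\in H_v$, and that $j$ values on $H_v$ are still unknown. Then $\rho(x)$ is uniform among $j$ vertices, and at most one of them closes the current cycle. So this step multiplies $2^{\text{number of closed cycles}}$ by at most $1+1/j$ in conditional expectation. Each pair $(v,j)$ with $1\leq j\leq t_v$ occurs exactly once. Therefore
\[
\EE\,2^{c(\alpha\rho)}\leq\prod_v\prod_{j=1}^{t_v}\Bigl(1+\frac1j\Bigr)=\prod_v(t_v+1).
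\]
The same argument with the identity in place of $\alpha$ applies to $\rho$. Hence $\calE_3$ fails with probability at most $2^{-k}t^{O(1)}$.

For $\calE_2$, cut the cycles of $\sigma_1$ into $O(t^2)$ intervals, each with at most $n/t^2$ vertices. Generate $(P,\lambda)$ by sampling the sets $\lambda^{-1}(e)$ without replacement, starting with two vertices $y_e,x_e$ for each $e$ in turn. When we come to $e$, the intervals not used so far contain at least $n/2$ vertices of $\Omega'$ in the fibre of its tail. By the Cauchy--Schwarz inequality, at least a constant times $n^2/t^2$ pairs of these vertices lie in a common interval. So with probability at least a constant times $t^{-2}$, the vertices $y_e$ and $x_e$ lie in the same unused interval, with $y_e$ first. Suppose that this happens for every $e$. The expected number of further vertices of $P$ in these $|E|$ intervals is $O(T/t^2)=o(1)$. If there are none, then $\alpha(y_e)=x_e$ for all $e$. Thus $\PP(\calE_2)$ is at least a constant times $t^{-2|E|}$.

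The failure probabilities of $\calE_1$ and $\calE_3$ are smaller than every fixed power of $1/t$, so the lemma follows.
\end{proof}

We now repair the patterns given by Lemma~\ref{lem:typical}.

\begin{lemma}\label{lem:good}
We have $|\calG|\geq|\calX|/\Lambda$.
\end{lemma}

\begin{proof}
A \emph{swap} exchanges the values $\rho(x)$ and $\rho(x')$ for two distinct vertices $x,x'$ in the same set $H_v$. It produces a pattern with the same $P$ and $\lambda$, and it multiplies both $\rho$ and $\alpha\rho$ on the right by the transposition $(x\,x')$. In each of these two permutations, it merges the cycles of $x$ and $x'$ if they are different, and otherwise splits their common cycle at $x$ and $x'$. Take a pattern satisfying $\calE_1$, $\calE_2$ and $\calE_3$.

First we make $\rho$ cyclic on $P$. Suppose that each $H_v$ lies in a single cycle of $\rho$. For an arc $e$ from $u$ to $v$ and $x\in\lambda^{-1}(e)$, we have $x\in H_v$ and $\rho^{-1}(x)\in H_u$. So $H_u$ and $H_v$ lie in the same cycle, and $\rho$ is cyclic because $Q$ is connected. Hence, while $\rho$ is not cyclic, some swap merges two of its cycles. After at most $k$ swaps, $\rho$ is a single cycle of length $T$, and $\alpha\rho$ has at most $2k$ cycles.

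Next we make $\alpha\rho$ cyclic, keeping all cycles of $\rho$ of length at least $t/5$. Suppose that each $H_v$ lies in a single cycle of $\alpha\rho$. For an arc $e$ from $u$ to $v$, take $x$ as in $\calE_2$. Then $\alpha^{-1}(x)$ has type $u$, so $(\alpha\rho)^{-1}(x)\in H_u$, while $x\in H_v$. As before, it follows that $\alpha\rho$ is cyclic. Hence, while $\alpha\rho$ is not cyclic, some $H_v$ meets two of its cycles.

In that case, choose $x\in H_v$ on a cycle of $\alpha\rho$ that contains at most half of $H_v$. At least $t/2$ vertices $x'\in H_v$ lie on other cycles of $\alpha\rho$. At most $2t/5$ of them have the form $\rho^j(x)$ with $0<|j|<t/5$, so we can choose one that does not. The swap of $x$ and $x'$ merges two cycles of $\alpha\rho$ and creates no cycle of $\rho$ shorter than $t/5$. After at most $2k$ such swaps, $\alpha\rho$ is cyclic. By $\calE_1$ and~\eqref{eq:induced}, the pattern is now good.

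We used at most $3k$ swaps in total, so each good pattern arises from at most $T^{6k}$ patterns. Together with Lemma~\ref{lem:typical}, this gives
\[
\frac{|\calG|}{|\calX|}\geq t^{-O(1)}T^{-6k}=\exp\bigl(-O(\sqrt{\log n}\,\log\log n)\bigr)\geq\frac1\Lambda.\qedhere
\]
\end{proof}

We identify a pattern with its set of $T$ labelled arcs $(x,\lambda(x),\rho(x))$. For a set $S$ of labelled arcs, let $\mu(S)$ be the probability that a uniform pattern contains $S$. The next lemma controls the overlaps of patterns. It is the reason for requiring the cycles of a good pattern to be long.

\begin{lemma}\label{lem:overlap}
Uniformly over all $A\in\calG$, we have
\[
\sum_{\emptyset\neq S\subseteq A}n^{|S|}\mu(S)=o(1/\Lambda).
\]
\end{lemma}

\begin{proof}
A set $S\subseteq A$ consists of some whole cycles of $A$ and some number $j$ of paths, all vertex-disjoint. Let $b_v$ be the number of vertices of type $v$ in $S$, and let $a_v$ be the number of those that are heads of arcs of $S$. Then $\sum_va_v=|S|$ and $\sum_vb_v=|S|+j$. The three sampling steps give
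\[
\mu(S)=\prod_v\frac{(t_v)_{b_v}}{(n')_{b_v}}\cdot r(S)\cdot\prod_v\frac1{(t_v)_{a_v}},
\]
where $r(S)$ is the probability that $\lambda$ takes the prescribed values on the tails of $S$, given that $P$ contains the vertices of $S$. We have $(t_v)_{b_v}/(t_v)_{a_v}\leq T^{b_v-a_v}$ and $(n/(n'-T))^T=1+o(1)$. Hence
\begin{equation}\label{eq:mu}
n^{|S|}\mu(S)\leq(1+o(1))\Bigl(\frac Tn\Bigr)^jr(S).
\end{equation}

Suppose that $j=0$. Then $S$ contains a cycle of length at least $t/5$, and the types along it form a walk in $Q$. So there is a vertex $v$ of out-degree at least $2$ such that $S$ has at least $m=\lfloor t/(10q^2)\rfloor$ tails of type $v$. Reveal $\lambda$ on $m$ of them, one at a time. At each step, some arc leaving $v$ other than the prescribed one still has to be assigned at least $t/2$ times. Therefore $r(S)\leq(1-t/(2T))^m\leq e^{-\gamma t}$ for a constant $\gamma>0$.

The pattern $A$ has at most $5T/t=O(1)$ cycles, and a path is determined by its first and last arcs. So there are $O(T^{2j})$ sets $S$ with exactly $j$ paths. By~\eqref{eq:mu}, the sum in the lemma is
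\[
O\Bigl(e^{-\gamma t}+\sum_{j\geq1}(T^3/n)^j\Bigr)=o(1/\Lambda).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:merge}}

Apply Lemma~\ref{lem:short}, and condition on a successful outcome of the exposure. Put $\sigma_1=\sigma\rho_1$, and choose $\Omega'$ disjoint from the endpoints of the exposed arcs. The permutations $\pi_e$ are still independent. Each is a uniform bijection between its $n_e$ unexposed arguments and its $n_e$ unexposed values, where $n'\leq n_e\leq n$.

Say that a pattern \emph{appears} if, for every $x\in P$, the lift of $\lambda(x)$ leaving $x$ ends at $\rho(x)$. Every pattern appears with the same probability $p=\prod_e1/(n_e)_{t_e}$. Suppose that two patterns share $s_e$ arcs with label $e$, and let $s=\sum_es_e$. The probability that both appear is either $0$ or
\[
\prod_e\frac1{(n_e)_{2t_e-s_e}}\leq(1+o(1))\,p^2n^{s}.
\]
Let $X$ be the number of good patterns that appear. By Lemmas~\ref{lem:good} and~\ref{lem:overlap},
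\begin{align*}
\frac{\EE X^2}{(\EE X)^2}
&\leq(1+o(1))\max_{A\in\calG}\frac1{|\calG|}\sum_{A'\in\calG}n^{|A\cap A'|}\\
&\leq(1+o(1))\Bigl(1+\frac{|\calX|}{|\calG|}\max_{A\in\calG}\sum_{\emptyset\neq S\subseteq A}n^{|S|}\mu(S)\Bigr)=1+o(1).
\end{align*}
By Chebyshev's inequality, w.h.p.\ some good pattern $(P,\lambda,\rho_2)$ appears. The switches $\rho_1$ and $\rho_2$ move disjoint sets of vertices, so $\rho_1\rho_2$ is a switch, and $\sigma\rho_1\rho_2=\sigma_1\rho_2$ is cyclic. None of the estimates depends on $\sigma$. \qed

\section{Proofs of the main results}\label{sec:main}

We prove the two directions of Theorem~\ref{thm:main} as separate lemmas. For the first, we apply Theorem~\ref{thm:merge} to each flexible class in turn. The rigid classes may be needed for connectivity, and we use one short cycle from each of them for this purpose.

\begin{lemma}\label{lem:sufficient}
If $D$ satisfies (a) and (b), then $D_n$ is Hamiltonian w.h.p.
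\end{lemma}

\begin{proof}
Let $F$ be a cycle factor as in (b), and let $C(v)$ be the cycle of $F$ through $v$. Take $\sigma_0$ and $\Gamma$ from Lemma~\ref{lem:coupling}. Let $K_1,\dots,K_m$ be the flexible components of $Q_F$, and put $\Omega_i=V(K_i)\times[n]$. By (b) and Lemma~\ref{lem:classes}, every cycle of $F$ meets some $K_i$. The parts of $\Gamma$ over different strong components are vertex-disjoint and independent.

The lift of a cycle is described by a uniform permutation. So by Lemma~\ref{lem:perm}(i), w.h.p.\ $\sigma_0$ has $O(\log n)$ cycles. For each rigid component of $Q_F$ that is a cycle, choose a shortest cycle of $\Gamma$ over it. Let $P_0$ be the vertex set of the chosen cycles, and let $\rho_0$ be the corresponding switch. By Lemma~\ref{lem:perm}(ii), w.h.p.\ $|P_0|=O(\log n)$.

For distinct vertices $y,y'$ and any $j$, symmetry gives $\PP(\sigma_0^j(y)=y')\leq1/(n-1)$. Since $P_0$ is independent of $\sigma_0$, w.h.p.\ there are no distinct $y,y'\in P_0$ with $\sigma_0^j(y)=y'$ and $1\leq j\leq|V|$. Cut $\sigma_0$ into segments at $P_0$. Then every segment, and every uncut cycle, visits all fibres over the cycle of $F$ to which it projects. Put $\sigma_1=\sigma_0\rho_0$. This permutation has $O(\log n)$ cycles, and each of them meets some $\Omega_i$.

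Define a graph $J$ on $[m]$ by joining $i$ and $j$ if some cycle of $\sigma_1$ meets both $\Omega_i$ and $\Omega_j$. We claim that $J$ is connected. For a cycle $C$ of $F$, the indices $i$ such that $K_i$ meets $C$ form a nonempty clique in $J$. Let $g(C)$ be the component of $J$ containing this clique. Consider an admissible arc $e\notin F$ from $u$ to $v$. Then $e'$ goes from $u$ to a vertex $w$ of $C(v)$, and it lies in a strong component $K$ of $Q_F$.
\begin{itemize}
\item If $K$ is flexible, then it meets both $C(u)$ and $C(v)$, so $g(C(u))=g(C(v))$.
\item If $K$ is rigid, then the chosen cycle over $K$ has an arc from some $x$ of type $u$ to some $y$ of type $w$. In $\sigma_1$, the segment ending at $x$ is followed by the segment after $y$. These two segments visit all fibres over $C(u)$ and $C(v)$, so again $g(C(u))=g(C(v))$.
\end{itemize}
By (a), the function $g$ is constant. This proves the claim.

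Now we define $\sigma_2,\dots,\sigma_{m+1}$ in turn. Suppose that $\sigma_i$ has at most $\log^2n$ cycles and is independent of the parts of $\Gamma$ over $K_i,\dots,K_m$, as is w.h.p.\ the case for $i=1$. Apply Theorem~\ref{thm:merge} to $K_i$ and the permutation induced by $\sigma_i$ on $\Omega_i$. W.h.p.\ we obtain a switch $\rho_i$ of $\Gamma$ on $\Omega_i$ such that $(\sigma_i)_{\Omega_i}\rho_i$ is cyclic. By~\eqref{eq:induced}, the permutation $\sigma_{i+1}=\sigma_i\rho_i$ merges all cycles of $\sigma_i$ that meet $\Omega_i$ into one, and leaves the other cycles unchanged.

In $\sigma_{m+1}$, each $\Omega_i$ lies on a single cycle, and so does the vertex set of each cycle of $\sigma_1$. Every cycle of $\sigma_1$ meets some $\Omega_i$ and $J$ is connected, so $\sigma_{m+1}$ is cyclic. Finally, $\rho_0,\dots,\rho_m$ move disjoint sets of vertices, so their product is a switch of $\Gamma$. By Lemma~\ref{lem:coupling}, $\sigma_{m+1}=\sigma_0\rho_0\rho_1\cdots\rho_m$ is a Hamilton cycle of $D_n$.
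\end{proof}

For the converse, we show that a bounded number of short cycles can obstruct all cycle factors at once.

\begin{lemma}\label{lem:necessary}
If $D$ fails (a), then no lift of $D$ is Hamiltonian. If $D$ satisfies (a) but not (b), then $\limsup_n\PP(D_n\text{ is Hamiltonian})<1$.
\end{lemma}

\begin{proof}
A Hamilton cycle of a lift projects onto a connected spanning subdigraph of $D$, so the first statement follows from~\eqref{eq:admissible}.

Suppose that (a) holds and (b) fails. Let $A_1,\dots,A_c$ be the rigid classes that are cycles of $B(D)$. Each has two perfect matchings, which we call its \emph{phases}. A cycle factor of $D$ is obtained by choosing a perfect matching in each class independently. So every choice $\varphi$ of phases for $A_1,\dots,A_c$ extends to a cycle factor. Since (b) fails, that factor has a cycle $C_\varphi$ all of whose arcs lie in rigid classes.

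Generate $D_n$ from $\eta$ and $\tau$ as in Section~\ref{sec:prelim}. By Lemma~\ref{lem:perm}(iii), with probability at least $2^{-c}$, the graph $B_n$ has for every $j$ a cycle $Z_j$ over $A_j$ with more than $n/2$ edges over each arc of $A_j$. Fix such an $\eta$. Call an edge of $B_n$, and the corresponding arc of $D_n$, \emph{marked} if it lies on some $Z_j$ or over a class consisting of one arc. By~\eqref{eq:admissible}, every perfect matching of $B_n$ contains all edges over the one-arc classes, and meets each $Z_j$ in exactly its edges over one phase. Hence every cycle factor of $D_n$ contains all marked arcs over $C_\varphi$ for some $\varphi$.

Let $C_1,\dots,C_r$ be the distinct cycles among the $C_\varphi$. Let $Y$ be the number of $r$-tuples whose $i$th entry is a cycle of $D_n$ of length $|C_i|$ that lies over $C_i$ and consists of marked arcs. If $Y>0$, then every cycle factor of $D_n$ contains a cycle of length at most $|V|$. In that case $D_n$ is not Hamiltonian for $n\geq2$.

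It remains to bound $\PP(Y>0)$ from below, where the probability is over $\tau$. Put $b=\sum_i|C_i|$. There are at least $(n/2-O(1))^b$ ways to choose a marked edge over each arc of each $C_i$ so that the chosen edges are pairwise disjoint in $B_n$. They close up into a tuple counted by $Y$ when $b$ compatible values of the permutations $\tau_v$ are as prescribed, which has probability at least $n^{-b}$. So $\EE Y\geq2^{-b}-o(1)$.

On the other hand, $Y\leq Y_1\cdots Y_r$, where $Y_i$ counts all cycles of length $|C_i|$ over $C_i$. Each $Y_i$ is distributed as the number of fixed points of a uniform permutation. By H\"older's inequality and Lemma~\ref{lem:perm}(iv), $\EE Y^2=O(1)$. Thus $\PP(Y>0)\geq(\EE Y)^2/\EE Y^2$ is bounded away from $0$.
\end{proof}

Lemmas~\ref{lem:sufficient} and~\ref{lem:necessary} together prove Theorem~\ref{thm:main}. We now deduce the remaining statements.

\begin{proof}[Proof of Theorem~\ref{thm:regular} and Corollary~\ref{cor:complete}]
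By K\H{o}nig's theorem, every arc of a regular digraph is admissible. So a connected $d$-regular digraph satisfies (a). All its classes are flexible if $d\geq3$, and all are rigid if $d\leq2$. Thus (b) holds exactly when $d\geq3$, which proves Theorem~\ref{thm:regular}. The digraph $\vec K_h$ is $(h-1)$-regular, and $B(\vec K_3)$ is a cycle of length $6$. So Corollary~\ref{cor:complete} follows from Theorem~\ref{thm:regular} and Proposition~\ref{prop:K3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero-one}]
Let $D$ have vertices $a,b,c,d$, loops $aa$ and $bb$, arcs $ca,cb,ad,bd$, and three parallel arcs $e_0,e_1,e_2$ from $d$ to $c$. The parallel arcs form a flexible class. The other six arcs form a rigid class with phases $\{aa,cb,bd\}$ and $\{bb,ca,ad\}$. Every cycle factor contains one of the loops, so (a) holds and (b) fails. The upper bound follows from Lemma~\ref{lem:necessary}.

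For the lower bound, generate $D_n$ from $\eta$ and $\tau$. By Lemma~\ref{lem:perm}(iii), with probability $\log(4/3)+o(1)$ there is a cycle $Z$ of $B_n$ over the rigid class with $\ell$ edges over each of its arcs, where $n/2<\ell\leq2n/3$. Take the first phase on $Z$, the second phase on all other cycles over this class, and all arcs over $e_0$. This gives a cycle factor $\sigma$ of $D_n$.

A cycle of $\sigma$ that avoids the fibre of $d$ stays in the fibre of $a$ or in the fibre of $b$. It is therefore a cycle of $\tau_a\eta_{aa}$ inside a set of size $\ell$, or a cycle of $\tau_b\eta_{bb}$ inside a set of size $n-\ell$. Both sets are determined by $\eta$. By Lemma~\ref{lem:perm}(v), there is no such cycle with conditional probability $(1-\ell/n)(\ell/n)\geq2/9$.

Since $\tau_d$ is uniform, $\sigma$ induces a uniform permutation on the fibre of $d$, and this has $O(\log n)$ cycles w.h.p. The permutations $\pi_{e_0}^{-1}\pi_{e_1}$ and $\pi_{e_0}^{-1}\pi_{e_2}$ are independent of $\sigma$. They define on the fibre of $d$ a random lift of a vertex with two loops, and $\sigma\rho$ is a cycle factor of $D_n$ for every switch $\rho$ of this lift. By Theorem~\ref{thm:merge} and~\eqref{eq:induced}, w.h.p.\ some such switch merges all cycles of $\sigma$ that meet the fibre of $d$. Hence $D_n$ is Hamiltonian with probability at least $\frac29\log\frac43-o(1)$.
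\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Theorem~\ref{thm:main} determines when the probability of Hamiltonicity tends to $1$. We have not determined in general when it tends to $0$. The first undecided case is that of a connected $2$-regular digraph with $c\geq2$ classes. Its random lift typically has $n^{c\log2+o(1)}$ cycle factors, and one expects each to be a Hamilton cycle with probability roughly $1/n$. Since $\log2<1<2\log2$, this heuristic suggests that Proposition~\ref{prop:K3} covers all the negative cases among $2$-regular digraphs.

\begin{conjecture}
Let $D$ be a connected $2$-regular digraph such that $B(D)$ is disconnected. Then the probability that $D_n$ is Hamiltonian is bounded away from $0$.
\end{conjecture}

One can also ask how many Hamilton cycles there are. By a theorem of Schrijver~\cite{Schrijver}, every $d$-regular digraph on $N$ vertices has at least $\bigl((d-1)^{d-1}/d^{d-2}\bigr)^N$ cycle factors. Our proof repairs one particular cycle factor by changing a polylogarithmic number of arcs. We expect that a typical cycle factor can be repaired at a similar cost, which leads to the following conjecture.

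\begin{conjecture}
Let $D$ be a connected $d$-regular digraph on $h$ vertices with $d\geq3$. Then w.h.p.\ the number of Hamilton cycles of $D_n$ is
\[
\left((1+o(1))\frac{(d-1)^{d-1}}{d^{d-2}}\right)^{hn}.
\]
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{AL} A.~Amit and N.~Linial, \emph{Random graph coverings I: General theory and graph connectivity}, Combinatorica \textbf{22} (2002), 1--18.

\bibitem{ABT} R.~Arratia, A.~D.~Barbour and S.~Tavar\'e, \emph{Logarithmic Combinatorial Structures: A Probabilistic Approach}, European Mathematical Society, 2003.

\bibitem{BCCF} K.~Burgin, P.~Chebolu, C.~Cooper and A.~M.~Frieze, \emph{Hamilton cycles in random lifts of graphs}, European J. Combin. \textbf{27} (2006), 1282--1293.

\bibitem{ChF} P.~Chebolu and A.~Frieze, \emph{Hamilton cycles in random lifts of directed graphs}, SIAM J. Discrete Math. \textbf{22} (2008), 520--540.

\bibitem{CoF} C.~Cooper and A.~Frieze, \emph{Hamilton cycles in a class of random directed graphs}, J. Combin. Theory Ser. B \textbf{62} (1994), 151--163.

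\bibitem{CFM} C.~Cooper, A.~Frieze and M.~Molloy, \emph{Hamilton cycles in random regular digraphs}, Combin. Probab. Comput. \textbf{3} (1994), 39--49.

\bibitem{Frieze-alg} A.~Frieze, \emph{An algorithm for finding Hamilton cycles in random directed graphs}, J. Algorithms \textbf{9} (1988), 181--204.

\bibitem{Frieze-perm} A.~Frieze, \emph{Hamilton cycles in the union of random permutations}, Random Structures Algorithms \textbf{18} (2001), 83--94.

\bibitem{Frieze-survey} A.~Frieze, \emph{Hamilton cycles in random graphs: a bibliography}, arXiv:1901.07139.

\bibitem{LR} N.~Linial and E.~Rozenman, \emph{Random lifts of graphs: perfect matchings}, Combinatorica \textbf{25} (2005), 407--424.

\bibitem{LP} L.~Lov\'asz and M.~D.~Plummer, \emph{Matching Theory}, North-Holland, 1986.

\bibitem{LWW} T.~{\L}uczak, {\L}.~Witkowski and M.~Witkowski, \emph{Hamilton cycles in random lifts of graphs}, European J. Combin. \textbf{49} (2015), 105--116; arXiv:1306.2057.

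\bibitem{RW} R.~W.~Robinson and N.~C.~Wormald, \emph{Almost all regular graphs are Hamiltonian}, Random Structures Algorithms \textbf{5} (1994), 363--374.

\bibitem{Schrijver} A.~Schrijver, \emph{Counting $1$-factors in regular bipartite graphs}, J. Combin. Theory Ser. B \textbf{72} (1998), 122--135.

\end{thebibliography}

\end{document}
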